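\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{\mathbb R}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\Ucal{\mathcal U}
\newcommand\Wcal{\mathcal W}
\newcommand\Hcal{\mathcal H}
\newcommand\Pcal{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness of the hyperbolic mean curvature flow]
{The sharp well-posedness criterion for the hyperbolic mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n\ge1$, which classical solutions of the hyperbolic mean curvature flow of graphs are unique and stable among Lipschitz continuous entropy solutions. LeFloch and Smoczyk obtained uniqueness when both solutions satisfy $|Du|^2<1/2$. First, we prove that a classical solution with normal velocity $\sigma$ is unique among all entropy solutions, on every time interval, if and only if $(\sigma^2+n)|Du|\le n\sqrt{1+|Du|^2}$. Infinitely many entropy solutions branch off from every point at which this inequality fails. Second, we find the threshold for uniqueness among solutions with a given bound on the slope. Third, we construct global entropy solutions for all bounded measurable data near a state violating the inequality, and we give smooth data for which no global entropy solution exists.
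\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial-value problem for the hyperbolic mean curvature flow of LeFloch and Smoczyk \cite{LS}. In this flow a hypersurface of $\R^{n+1}$ moves with a normal velocity $\sigma$ whose rate of change is the mean curvature multiplied by the energy density
$$
e:=\tfrac12(\sigma^2+n).
$$
For the graph of a function $u:[0,T)\times\R^n\to\R$ one has $\sigma=u_t/w$, where $w=\sqrt{1+|Du|^2}$. The equation of motion and the energy inequality, which serves as the entropy condition, are
\begin{equation}\label{flow}
\del_t\sigma-\dv\Big(e\,\frac{Du}{w}\Big)=0,
\qquad
\del_t(ew)-\dv\big(\sigma e\,Du\big)\le0 .
\end{equation}

The theory in \cite[Section 5]{LS} rests on the strict convexity of the energy $ew$, as a function of $(\sigma,Du)$, in the region $|Du|^2<1/2$. It provides local well-posedness for $(\sigma,Du)\in H^s$ with $s>1+n/2$, and uniqueness of a classical solution among entropy solutions when \emph{both} stay in that region. For $n=1$ it also provides global entropy solutions for data with small total variation. Since the equation is hyperbolic at every state, it is natural to ask whether the restrictions on the slope and on the size of the data are needed.

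Our main result, stated in Section~\ref{S-main}, is that well-posedness in the class of entropy solutions is decided by the inequality
\begin{equation}\tag{W}\label{W}
(\sigma^2+n)\,|Du|\le n\sqrt{1+|Du|^2}.
\end{equation}
A classical solution satisfying \eqref{W} is unique and stable among all entropy solutions, however large their slopes. If \eqref{W} fails at a single point, then infinitely many entropy solutions branch off from that point, at least for a short time. For example, a solution with $2u_t^2\le n$ is unique whatever its slope, while every non-horizontal plane moving fast enough is not unique. We also find the threshold for uniqueness in the class $|Du|\le L$. In particular, the constant $1/2$ of \cite{LS} can be reached but cannot be increased.

Condition \eqref{W} is the Weierstrass condition for the energy: it says that the energy lies above its tangent plane at the given state. In Section~\ref{S-stab} we prove its sufficiency by the relative entropy method of Dafermos \cite{D1} and DiPerna \cite{DiP}. Most of the paper is devoted to its necessity. In Section~\ref{S-incl} we write \eqref{flow} as a differential inclusion and show that every corner translating in the vertical direction generates an open set of subsolutions. In Section~\ref{S-constr} these are turned into exact solutions, and in Section~\ref{S-non} we deduce non-uniqueness. Section~\ref{S-global} contains a global existence theorem in all dimensions, together with an example showing that global existence fails for general smooth data.

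Sufficient conditions for weak-strong uniqueness with a non-convex energy are known in elastodynamics; see Dafermos \cite{D2} and Koumatos and Spirito \cite{KS}. Kirchheim, M\"uller and \v Sver\'ak \cite{KMS} proposed to treat a system with one entropy as a differential inclusion. In one space dimension the usual $T_4$ configurations are often absent from such inclusions \cite{KrS}, and non-unique entropy solutions were constructed only recently, for $p$-systems, by Krupa \cite{Kr} and in \cite{psys}. The entropy in those works is convex, so classical solutions remain unique. Kim and Koh \cite{KK} applied convex integration to non-convex elastodynamics, where the equation changes type. We use the general methods of M\"uller and \v Sver\'ak \cite{MS}, Kirchheim \cite{Ki}, and De Lellis and Sz\'ekelyhidi \cite{DS}. The use of subsolutions that dissipate energy across a jump goes back to Chiodaroli, De Lellis and Kreml \cite{CDK}.

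\section{Well-posedness for entire graphs}\label{S-main}

\subsection*{Entropy solutions}

We write $\nabla=(\del_t,D)$ and $N=n+1$. The variable $p=(a,b)\in\R\times\R^n$ stands for $\nabla u$, and we set
$$
w=\sqrt{1+|b|^2},\qquad \sigma=\frac aw,\qquad e=\frac{\sigma^2+n}2,\qquad c=\frac{e\,b}{w},\qquad E=ew .
$$
We call $U=(\sigma,b)$ the \emph{state}. The map $p\mapsto U$ is a diffeomorphism of $\R^N$, and the gradient of $E$ with respect to $U$ is $E'(U)=(a,c)$. Condition \eqref{W} reads $|c|\le n/2$.

\begin{definition}
Let $u_0$ be Lipschitz continuous and $\sigma_0\in L^\infty(\R^n)$. An \emph{entropy solution} on $[0,T)$ with data $(u_0,\sigma_0)$ is a function $u$, Lipschitz continuous on $[0,T']\times\R^n$ for each $T'<T$, such that $u(0,\cdot)=u_0$ and
$$
\begin{aligned}
&\iint(\sigma\,\phi_t-c\cdot D\phi)\,dxdt+\int\sigma_0\,\phi(0,\cdot)\,dx=0,\\
&\iint(E\,\phi_t-ac\cdot D\phi)\,dxdt+\int E(\sigma_0,Du_0)\,\phi(0,\cdot)\,dx\ge0
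\end{aligned}
$$
for all non-negative $\phi\in C_c^\infty([0,T)\times\R^n)$. It is \emph{classical} if, in addition, $u\in C^1([0,T)\times\R^n)$ and $\nabla^2u\in L^1(0,T';L^\infty(\R^n))$ for each $T'<T$.
\end{definition}

This is the notion of \cite{LS}, with the initial terms included and the entropy inequality written in its standard local form. Classical solutions satisfy the second relation with equality. The condition on $\nabla^2u$ is weak enough to admit solutions of the regularity considered by Smith and Tataru \cite{ST}.

\subsection*{The well-posedness criterion}

Quantities associated with a solution $\bar u$ carry a bar.

\begin{theorem}[Sharp criterion for uniqueness and stability]\label{T-main}
Let $n\ge1$ and let $\bar u$ be a classical solution on $[0,T)$. The following properties are equivalent.
\begin{enumerate}[1.]
\item The solution $\bar u$ satisfies \eqref{W} at every point.
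\item For all $T'<T$ and $M>0$ there is a constant $C$ such that every entropy solution $u$ on $[0,T')$ with $|\nabla u|,|\sigma_0|\le M$ satisfies
\begin{equation}\label{stab}
\int_{|x|<R}|\nabla u-\nabla\bar u|^2(t,x)\,dx\le C\int_{|x|<R+Ct}\big(|\sigma_0-\bar\sigma_0|^2+|Du_0-D\bar u_0|^2\big)\,dx
\end{equation}
for every $R>0$ and almost every $t<T'$.
\item For every $T'\le T$, the only entropy solution on $[0,T')$ with the data of $\bar u$ is $\bar u$.
\end{enumerate}
Moreover, suppose that \eqref{W} fails at $(t_0,x_0)$. Then for every $T'>t_0$ close to $t_0$ there are infinitely many entropy solutions on $[0,T')$ which have the data of $\bar u$ and coincide with $\bar u$ in $\{t\le t_0+|x-x_0|^2\}$.
\end{theorem}

For the data of the local theory in \cite{LS} this gives the following alternative.

\begin{corollary}[Data in Sobolev spaces]\label{C-Hs}
Let $(\sigma_0,Du_0)\in H^s(\R^n)$ with $s>1+n/2$, and set
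$$
\mu:=\sup_{\R^n}\frac{(\sigma_0^2+n)\,|Du_0|}{\sqrt{1+|Du_0|^2}} .
$$
If $\mu<n$, then on some interval $[0,T)$ there is exactly one entropy solution. It has $(\sigma,Du)\in C([0,T),H^s)$ and is stable in the sense of \eqref{stab}. If $\mu>n$, then there are infinitely many entropy solutions on every sufficiently short interval $[0,T)$.
\end{corollary}

\begin{proof}
We recall why a classical solution exists for all slopes. Set $v=\sigma b/w$, and let $(E_{jk})$ be the Hessian of $E(\sigma,\cdot)$, which is positive definite. For curl-free $b$, the equations $\sigma_t=\dv c$ and $b_t=Da$ read
$$
\sigma_t=v\cdot D\sigma+\sum_{j,k}E_{jk}\del_jb^k,\qquad b_t=w\,D\sigma+(v\cdot D)b .
$$
This system is symmetrized by $\operatorname{diag}(w,(E_{jk}))$, so it has a local solution in $C_tH^s\cap C^1_tH^{s-1}$ by Kato's theorem \cite{Ka}. The curl of $b$ solves a linear homogeneous transport equation and therefore remains zero. We obtain a classical solution with $U\in C_tL^\infty$, and Theorem~\ref{T-main} applies to it.
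\end{proof}

If the slopes of the competing solutions are restricted, as in \cite{LS}, the threshold is different.

\begin{theorem}[Solutions with bounded slope]\label{T-slope}
Let $n\ge1$ and $L,V>0$.
\begin{enumerate}[1.]
\item If $V^2(2L^2-1)<n(1+L^2)$, then \eqref{stab} holds for every classical solution $\bar u$ with $|\bar u_t|\le V$, $|D\bar u|\le L$ and every entropy solution $u$ with $|Du|\le L$. When $L^2\le1/2$, this covers all $V$.
\item If $V^2(2L^2-1)>n(1+L^2)$, there is an affine solution $\bar u$ with $|\bar u_t|<V$, $|D\bar u|<L$ whose data admit infinitely many entropy solutions on $[0,\infty)$ with $|Du|\le L$.
\end{enumerate}
\end{theorem}

\section{Stability of classical solutions}\label{S-stab}

For $r\ge0$ and $w=\sqrt{1+r^2}$, consider $f(a,r):=\frac12(nw-a^2/w)$. Then $E-a\sigma=f(a,|b|)$ and $|c|=f_r(a,|b|)$, and
\begin{equation}\label{f}
f_r=\Big(n+\frac{a^2}{w^2}\Big)\frac r{2w},\qquad
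f_{rr}=\frac{n(1+r^2)-a^2(2r^2-1)}{2w^5}.
\end{equation}
Thus $f_r$ vanishes at $r=0$ and tends to $n/2$ at infinity. If $2a^2\le n$, then $f_{rr}>0$ and we set $r_*(a)=\infty$. If $2a^2>n$, then $f_{rr}$ has a single zero $r_*(a)$. In this case $f_r$ increases on $[0,r_*]$, and on $[r_*,\infty)$ it decreases and exceeds $n/2$.

Define the relative energy
$$
Q(p,\bar p):=E(U)-E(\bar U)-E'(\bar U)\cdot(U-\bar U).
$$

\begin{lemma}[Coercivity]\label{L-coer}
Let $(p,\bar p)$ range over a compact set. Assume either that $|\bar c|\le n/2$ on this set, or that $|\bar a|\le V$ and $|b|,|\bar b|\le L$ on it, where $V^2(2L^2-1)<n(1+L^2)$. Then $Q(p,\bar p)\ge|p-\bar p|^2/C$ for some $C>0$.
\end{lemma}

\begin{proof}
We have $E-\bar a\sigma=(a-\bar a)^2/(2w)+f(\bar a,|b|)$. With $r=|b|$ and $\bar r=|\bar b|$, it follows that
$$
Q=\frac{(a-\bar a)^2}{2w}+\int_{\bar r}^{r}\big(f_r(\bar a,r')-f_r(\bar a,\bar r)\big)\,dr'+\big(|\bar c|\,|b|-\bar c\cdot b\big).
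$$
In the first case $\bar r<r_*(\bar a)$, and the integrand has the sign of $r'-\bar r$ for all $r'\ge0$. In the second case $\bar r\le L<r_*(\bar a)$, and the same is true for $r'\le L$. Hence $Q>0$ unless $p=\bar p$. The Hessian of $Q(\cdot,\bar p)$ at $\bar p$ has the eigenvalues $1/\bar w$, $f_{rr}(\bar a,\bar r)$ and, if $n\ge2$, $\bar e/\bar w$. These are positive, and the claim follows by compactness.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2\Rightarrow3$ in Theorem~\ref{T-main} and of Part 1 of Theorem~\ref{T-slope}]
We test the equations
$$
\del_t(\sigma-\bar\sigma)=\dv(c-\bar c),\qquad \del_t(b-\bar b)=D(a-\bar a)
$$
with $\bar a\phi$ and $\bar c\phi$. This is justified by approximation, since $\bar a$ and $\bar c$ are continuous and locally in $W^{1,1}$. We combine the result with the entropy inequality for $u$ and the energy identity for $\bar u$. Using $D\bar a=\bar b_t$ and $\dv\bar c=\bar\sigma_t$, we obtain
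$$
\del_tQ-\dv\big((a-\bar a)(c-\bar c)\big)\le\bar U_t\cdot\big(E'(U)-E'(\bar U)-E''(\bar U)(U-\bar U)\big)
$$
in the sense of distributions, with the initial value of $Q$ computed from the data. By Lemma~\ref{L-coer}, the flux is bounded by $CQ$ and the right-hand side by $C\|\bar U_t(t)\|_{L^\infty}Q$. Integration over a backward cone of slope $C$ and Gronwall's inequality give \eqref{stab}. Uniqueness follows.
\end{proof}

\section{The differential inclusion near a corner}\label{S-incl}

\subsection*{Regular pairs}

We write points of $\R^{3N}$ as $z=(p,A,G)$ and define
$$
K(p):=\big(p,\ (\sigma,-c),\ (E,-ac)\big).
$$
Then \eqref{flow} asks for a field $z=(\nabla u,A,G)$ with values in $K(\R^N)$ such that $\nabla\cdot A=0$ and $\nabla\cdot G\le0$. For a general point $z$, we call \emph{state} of $z$ the pair formed by the time component of $A$ and the space component of $p$. We call \emph{energy} of $z$ the time component of $G$. Set
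$$
q(z)=(q_1,q_2):=(p\cdot A,\ p\cdot G),\qquad \Lambda:=\{z:\ q(z)=0,\ p\ne0\}.
$$

\begin{definition}
A pair $(p,z)\in\R^N\times\R^{3N}$ is \emph{regular} if $z-K(p)\in\Lambda$ and the map $p'\mapsto q(z-K(p'))$ has rank two at $p'=p$.
\end{definition}

Since $q$ is quadratic, a pair remains regular when $z$ is replaced by any point other than $K(p)$ on the line through $K(p)$ and $z$. Near a regular pair, the implicit function theorem provides a smooth map $\Pi(p,z)\in\R^N$ such that
\begin{equation}\label{Pi}
(\Pi(p,z),z)\ \text{ is regular},\qquad \Pi(p,z)=p\ \text{ whenever } q(z-K(p))=0 .
\end{equation}

\subsection*{Corners}

We call $p$ \emph{planar} if $b^2=\dots=b^n=0$, and we then identify $b$ with the number $b^1$. A \emph{corner} is a pair of planar points $p_i=(a_0,r_i)$, $i=1,2$, such that
$$
a_0>0,\qquad 0<r_1<r_2,\qquad f_r(a_0,r_1)=f_r(a_0,r_2)=:c_0 .
$$
It describes two half-planes which translate together in the vertical direction. By \eqref{f}, a corner satisfies $r_1<r_*(a_0)<r_2$, and every $r_2>r_*(a_0)$ belongs to a corner.

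We fix a corner until the end of Section~\ref{S-constr}. For planar $p$ we set
$$
\alpha:=a-a_0,\qquad \beta:=c-c_0,\qquad H:=E-a_0\sigma-c_0b,
$$
and an index $i$ denotes the value at $p_i$. Both $p_i$ are critical points of $H$, and
\begin{equation}\label{corner}
\sigma_1>\sigma_2>0,\qquad f_{rr}(a_0,r_i)\ne0,\qquad H_2-H_1=\int_{r_1}^{r_2}(f_r-c_0)\,dr>0 .
\end{equation}
Let $Z_s:=(1-s)K(p_1)+sK(p_2)$, and let $\sigma_s,b_s,H_s$ be the corresponding averages of $\sigma_i,r_i,H_i$. For planar $p$, the components of $q(Z_s-K(p))$ satisfy
\begin{equation}\label{q}
q_1=\alpha(\sigma-\sigma_s)-\beta(b-b_s),\qquad
q_2-a_0q_1=\alpha\big(H-H_s-\beta(b-b_s)\big).
\end{equation}

\begin{lemma}\label{L-imm}
The pair $(p_i,Z_s)$ is regular whenever $Z_s\ne K(p_i)$. The pairs $\omega=(\tilde p_1,\tilde p_2)$ near $\omega_0=(p_1,p_2)$ with $K(\tilde p_2)-K(\tilde p_1)\in\Lambda$ form a manifold $\Hcal$ of dimension $2N-2$. The map
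$$
Z(\omega,s):=(1-s)K(\tilde p_1)+sK(\tilde p_2),\qquad \omega\in\Hcal,\quad 0<s<1,
$$
is an immersion at each point $(\omega_0,s)$.
\end{lemma}

\begin{proof}
At $p_i$ the two expressions in \eqref{q} vanish, and their differentials are $(\sigma_i-\sigma_s)d\alpha-(r_i-b_s)d\beta$ and $(H_i-H_s)d\alpha$. These are independent by \eqref{corner}. This proves the first two claims, the rank being two already in the planar variables.

Set $\Delta=K(p_2)-K(p_1)$, and let $(\pi_1,\pi_2,\dot s)$ be a tangent vector in the kernel of $dZ$. Then
$$
(1-s)K'(p_1)\pi_1+sK'(p_2)\pi_2+\dot s\Delta=0,\qquad
q'(\Delta)K'(p_1)\pi_1=q'(\Delta)K'(p_2)\pi_2 .
$$
For $j\ge2$, the components $b^j$ and $c^j$ of the first relation read
$$
(1-s)\pi_1^j+s\pi_2^j=0,\qquad (1-s)\frac{c_0}{r_1}\pi_1^j+s\frac{c_0}{r_2}\pi_2^j=0 .
$$
Hence $\pi_1$ and $\pi_2$ are planar. Next we apply $q'(\Delta)$ to the first relation. Since $q'(\Delta)\Delta=0$, the second relation gives $q'(\Delta)K'(p_i)\pi_i=0$ for $i=1,2$. Therefore $\pi_1=\pi_2=0$, and so $\dot s=0$.
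\end{proof}

\subsection*{Null Lagrangians}

Consider the real functions $P$ on $\R^{3N}$ which are the sum of an affine function and a linear combination of $q_1,q_2$. They are affine along every line with direction in $\Lambda$, and they form a space of dimension $3N+3$. Let $\Pcal$ be the subspace of those $P$ for which $P\circ K$ and its gradient vanish at $p_1$ and at $p_2$. Then
$$
\dim\Pcal\ge3N+3-2(N+1)=N+1 .
$$
Fix a bounded open neighborhood $O\subset\R^N$ of $\{p_1,p_2\}$. We say that $p\in O$ is \emph{attached} if $(p,Z_s)$ is regular for some $s\in(0,1)$.

\begin{lemma}[Attached points determine $\Pcal$]\label{L-alg}
If $P\in\Pcal$ and $P(K(p))=0$ for every attached point $p$, then $P=0$.
\end{lemma}

\begin{proof}
{\sl Step 1: Two curves of attached points.}
On the set of planar points we use the coordinates $(\sigma,\theta)$, where $b=\tan\theta$ and $w=1/\cos\theta$. Set
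$$
\rho=\sigma-\sigma_1,\qquad \gamma=1-\cos(\theta-\theta_1),\qquad m=b_s-r_1 .
$$
Then $\sigma_s=\sigma_1+\kappa m$ and $H_s=H_1+hm$, with constants $\kappa\in\R$ and $h>0$. From $1+br_1=ww_1(1-\gamma)$ and $e=e_1+\sigma_1\rho+\rho^2/2$ we compute
\begin{equation}\label{FF}
\begin{aligned}
F&:=H-H_1-\alpha\rho=w\,(e_1\gamma-\rho^2/2),\\
\widetilde F&:=H-H_1-\beta(b-r_1)=-w_1\,(e\gamma-\rho^2/2).
\end{aligned}
\end{equation}
With $J=F-(h-\kappa\alpha)m$ and $\widetilde J=\widetilde F-(h-\beta)m$, the relations \eqref{q} become $q_1=\widetilde J-J$ and $q_2-a_0q_1=\alpha\widetilde J$. We eliminate $m$ by introducing
\begin{equation}\label{R}
\begin{aligned}
R&:=\cos\theta\,\big((h-\beta)J-(h-\kappa\alpha)\widetilde J\big)\\
&=(h+c_0-e\sin\theta)\Big(e_1\gamma-\frac{\rho^2}2\Big)
+w_1\big((h+\kappa a_0)\cos\theta-\kappa\sigma\big)\Big(e\gamma-\frac{\rho^2}2\Big).
\end{aligned}
\end{equation}
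Near $p_1$ and where $\alpha\ne0$, the vector $q$ is therefore the product of a smooth invertible matrix and the vector
\begin{equation}\label{equiv}
\big(R,\ \hat m-m\big),\qquad \hat m:=F/(h-\kappa\alpha).
\end{equation}

At $p_1$ we have $R=h\,(e_1(\theta-\theta_1)^2-\rho^2)$ up to terms of third order. Hence $\{R=0\}$ consists, near $p_1$, of two transverse analytic branches
$$
\sigma=\sigma_1\pm\sqrt{e_1}\,(\theta-\theta_1)+\dots
$$
Along them, $d\alpha/d\theta=w_1(\sigma_1r_1\pm\sqrt{e_1})$ at $p_1$. This is not zero, because $e_1-\sigma_1^2r_1^2=w_1^3f_{rr}(a_0,r_1)\ne0$. On $\{R=0\}$ we have $\widetilde F=(h-\beta)\hat m$, and \eqref{FF} gives
$$
\Big(\frac{h-\kappa\alpha}{w}+\frac{h-\beta}{w_1}\Big)\hat m=(e_1-e)\gamma .
$$
Since $\sigma_1\ne0$, the function $\hat m$ vanishes at $p_1$ exactly to third order along each branch.

On one half of each branch, close to $p_1$, we thus have $\alpha\ne0$, $dR\ne0$ and $0<\hat m<r_2-r_1$, and the derivative of $\hat m$ along the branch is not zero. By \eqref{equiv} these points are attached, with rank two in the planar variables. By analyticity, $P\circ K$ vanishes on both branches.

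\smallskip
{\sl Step 2: Common zeros at infinity.}
We have $ac=\sigma e\,b$ and $q(K(p))=(E-nw+e/w,\ \sigma e)$. Hence
\begin{equation}\label{PK}
\begin{aligned}
P\circ K={}&k_0+k_1\sigma+k_2\,\sigma e+(k_3+k_4\,\sigma e)\cdot b\\
&+(k_5\sigma+k_6e-nk_8)\,w+(k_7\cdot b+k_8)\,\frac ew ,
\end{aligned}
\end{equation}
where $k_3,k_4,k_7\in\R^n$ and the other coefficients are real numbers. These $3N+3$ numbers determine $P$. In this step and the next we restrict to planar points, and $k_3,k_4,k_7$ denote first components.

Both $R$ and $\cos\theta\,(P\circ K)$ are polynomials in $\sigma$ over the factorial ring $\mathbb C[e^{i\theta},e^{-i\theta}]$. Let $S$ be their monic greatest common divisor over its field of fractions. By B\'ezout's identity both branches are roots of $S$, so $\deg S\ge2$.

Now let $\theta=iy$ with $y$ real and $|y|\to\infty$. By \eqref{R},
$$
\frac{R}{\sin\theta}=\frac{\sigma^4}4+B(\theta)\,\frac{\sigma^2+n}2+R_3,
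\qquad B(\theta)=\gamma\,\big(w_1(h+\kappa a_0)\cot\theta-e_1\big),
$$
where $R_3$ has degree at most three in $\sigma$ and bounded coefficients. Since $\cot\theta$ is bounded and imaginary, $|B|$ is comparable with $\cosh y$. We apply Rouch\'e's theorem, first in the variable $\sigma$ and then in the variable $\sigma/\sqrt B$. It shows that two simple roots of $R$ tend to $\pm i\sqrt n$, and that for the other two $|\sigma|^2$ is comparable with $\cosh y$.

We claim that $S$ has a root of the second kind along some sequence $|y|\to\infty$. Otherwise $\deg S=2$, and $S\to\sigma^2+n$ as $y\to\pm\infty$. The leading coefficient of $R$ is $\frac14\sin\theta$, so by Gauss's lemma the coefficients of $(S-\sigma^2-n)\sin\theta$ are trigonometric polynomials. They are $o(\cosh y)$ as $y\to\pm\infty$, hence constant. Thus
$$
S\sin\theta=(\sigma^2+n)\sin\theta+C_1\sigma+C_0 .
$$
This function vanishes on two transverse curves through $p_1$, so its gradient vanishes at $p_1$. But its derivative in $\theta$ there is $(\sigma_1^2+n)\cos\theta_1\ne0$. The claim follows.

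\smallskip
{\sl Step 3: The planar coefficients.}
Along the sequence just found, the expression \eqref{PK} vanishes. Moreover $|\sigma|\to\infty$, the number $b=i\tanh y$ is imaginary with $|b|\to1$, and $1/w=\cosh y$ is comparable with $|\sigma|^2$. Recall that the coefficients are real. The term of order $|\sigma|^4$ gives $k_7=k_8=0$. The terms of order $|\sigma|^3$ then give $k_2=k_4=0$, and the term of order $|\sigma|$ gives $k_1=0$.

We are left with $P\circ K=k_0+k_3b+(k_5\sigma+k_6e)w$. Its derivative in $\sigma$ vanishes at $p_1$ and $p_2$, that is, $k_5+k_6\sigma_i=0$ for $i=1,2$. Hence $k_5=k_6=0$, and then $k_0=k_3=0$. This completes the proof if $n=1$.

\smallskip
{\sl Step 4: The remaining coefficients.}
For $n\ge2$ we now have
$$
P\circ K=\sum_{j\ge2}b^j\Big(k_3^j+(k_7^j+k_4^j\,a)\frac ew\Big).
$$
The gradient vanishes at $p_1$ and $p_2$, where $e/w$ takes the distinct values $c_0/r_i$. Therefore $k_3^j=0=k_7^j+k_4^ja_0$, and
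$$
P\circ K=(a-a_0)\,\frac ew\,\sum_{j\ge2}k_4^j\,b^j .
$$
Apply the implicit function theorem in the planar variables at one of the attached points of Step 1. It yields attached points with $a\ne a_0$ and any prescribed small value of $(b^2,\dots,b^n)$. Hence $k_4=0$.
\end{proof}

\subsection*{An open recurrent set}

We write $z\to z'$, with \emph{weight} $\lambda\in(0,1)$, if
$$
z=(1-\lambda)z'+\lambda K(p)\quad\text{for some } p\in O \text{ such that }(p,z')\text{ is regular.}
$$

\begin{proposition}\label{P-rec}
Let $s_0\in(0,1)$. There are a bounded open set $\Wcal\subset\R^{3N}$ and a number $\nu<1$ with the following properties.
\begin{enumerate}[1.]
\item For each $z\in\Wcal$ there is a chain $z\to z_1\to\dots\to z_k\in\Wcal$ whose weights satisfy $\prod_j(1-\lambda_j)\le\nu$.
\item There is a map $Z^\eta(\omega,s)$, smooth in $(\omega,s,\eta)\in\Hcal\times\R^2$ near $(\omega_0,s_0,0)$, such that $Z^0=Z$ and $Z^\eta(\omega,s)\in\Wcal$ for $\eta>0$.
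\end{enumerate}
\end{proposition}

\begin{proof}
{\sl Step 1: A sequence of moves.}
By Lemma~\ref{L-alg}, there are attached points $p^1,\dots,p^{N+1}$ such that the functionals $P\mapsto P(K(p^j))$ are linearly independent on $\Pcal$. Choose $s_j\in(0,1)$ such that $(p^j,Z_{s_j})$ is regular, and fix $s_*\in(s_0,1)$.

By the \emph{move toward $p$ with weight $\lambda$} we mean the map
$$
z\mapsto(1-\lambda)z+\lambda K(\Pi(p,z)),
$$
defined for $(p,z)$ near a regular pair. Let $\omega=(\tilde p_1,\tilde p_2)\in\Hcal$ and let $s',s''\in(0,1)$ be distinct. By Lemma~\ref{L-imm} and \eqref{Pi}, a move toward $\tilde p_1$ or $\tilde p_2$ sends $Z(\omega,s')$ to $Z(\omega,s'')$, and its weight lies in $(0,1)$ and depends only on $s',s''$. We call this move the \emph{slide} from $s'$ to $s''$. It is omitted when $s'=s''$.

Let $z$ be near $Z_{s_0}$, let $(\omega,s)$ be near $(\omega_0,s_0)$, and let $\tau\in\R^{N+1}$ be small. Starting from $z$, perform for $j=1,\dots,N+1$ the slide from $s_{j-1}$ to $s_j$, followed by the move toward $p^j$ with weight $\tau_j$. Then perform the slides from $s_{N+1}$ to $s_*$ and from $s_*$ to $s$. Denote the result by $\Psi(z;\omega,s,\tau)$. This is a smooth map, and
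$$
\Phi(\omega,s,\tau):=\Psi(Z(\omega,s_0);\omega,s,\tau)
\qquad\text{satisfies}\qquad \Phi(\omega,s,0)=Z(\omega,s).
$$
The last slide has $1-\lambda=s/s_*$, which is at most some $\nu<1$ for $s$ near $s_0$. Hence, if all $\tau_j$ are positive, there is a chain $\Psi(z;\omega,s,\tau)\to\dots\to z$ with $\prod(1-\lambda)\le\nu$.

\smallskip
{\sl Step 2: The map $\Phi$ is a local diffeomorphism.}
Let $P\in\Pcal$. A move replaces the value $P(z)$ by $(1-\lambda)P(z)+\lambda P(K(\Pi(p,z)))$. The function $P\circ K$ vanishes to second order at $p_1$ and $p_2$, and so does $P(Z(\omega,s_0))$ at $\omega_0$. Therefore, at the point $(\omega_0,s_0,0)$,
$$
d(P\circ\Phi)=\sum_{j=1}^{N+1}\mu_j\,P(K(p^j))\,d\tau_j ,
$$
where $\mu_j>0$ is the product of the factors $1-\lambda$ of the subsequent moves. By the choice of the $p^j$, a vector in the kernel of $d\Phi$ has no component in $\tau$. It then vanishes by Lemma~\ref{L-imm}. The domain of $\Phi$ has dimension $(2N-2)+1+(N+1)=3N$. Hence $\Phi$ is a diffeomorphism on a small product neighborhood $\mathcal N$ of $(\omega_0,s_0,0)$.

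\smallskip
{\sl Step 3: Recurrence.}
Let $\mathcal N_+$ be the part of $\mathcal N$ where all $\tau_j>0$, and set
$$
\Wcal:=\Phi(\mathcal N_+),\qquad Z^\eta(\omega,s):=\Phi\big(\omega,s,(\eta,\dots,\eta)\big).
$$
The second property is clear. For the first, consider
$$
\Phi^\eta(\omega,s,\tau):=\Psi(Z^\eta(\omega,s_0);\omega,s,\tau),
$$
which depends smoothly on $\eta$ and equals $\Phi$ for $\eta=0$. Let $z\in\Wcal$. By the implicit function theorem, $z=\Phi^\eta(\omega,s,\tau)$ for some small $\eta>0$ and some $(\omega,s,\tau)\in\mathcal N_+$. Step 1 then gives the required chain from $z$ to $Z^\eta(\omega,s_0)\in\Wcal$.
\end{proof}

\section{Construction of weak solutions}\label{S-constr}

A \emph{perturbation} in an open set $\Omega\subset\R^N$ is a field $\zeta=(\nabla\varphi,A,G)$, where $\varphi,A,G$ are smooth with compact support in $\Omega$ and $\nabla\cdot A=\nabla\cdot G=0$. Perturbations have mean zero. Let $O$ and $\Wcal$ be as in Section~\ref{S-incl}.

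\begin{proposition}[From subsolutions to solutions]\label{P-ci}
Let $\Omega\subset\{t>0\}$ be open and non-empty, and let $z_0:\Omega\to\Wcal\setminus K(\R^N)$ be continuous. Then there are infinitely many fields $\zeta=(\nabla\varphi,A,G)\in L^\infty(\R^N)$ such that $\varphi,A,G$ vanish outside $\Omega$,
$$
\nabla\cdot A=\nabla\cdot G=0\ \text{ in }\R^N,\qquad z_0+\zeta\in K(\overline O)\ \text{ a.e. in }\Omega .
$$
\end{proposition}

\begin{proof}
Let $\Ucal$ consist of $\Wcal$ and of all points from which a finite chain leads to $\Wcal$. It is bounded, since it lies in the convex hull of $\Wcal\cup K(O)$. It is also open. Indeed, suppose that $z\to z'$ by means of $p$ and $\lambda$. Then $(p,z)$ is regular, and every $\tilde z$ near $z$ satisfies
$$
\tilde z\to\frac{\tilde z-\lambda K(\Pi(p,\tilde z))}{1-\lambda},
$$
where the point on the right is near $z'$.

Set $d(z)=\dist(z,K(\overline O))$. For $z\in\Ucal$, let $\delta(z)$ be the infimum of the mean value of $d(z+\zeta)$ over all perturbations $\zeta$ in the unit cube such that $z+\zeta$ takes values in $\Ucal$. Then $0\le\delta\le d$. The range of each such $z+\zeta$ is compact, so $\delta$ is upper semicontinuous.

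\smallskip
{\sl Step 1: Localization.}
Let $\Omega'$ be bounded and open, and let $z:\Omega'\to\Ucal$ be continuous. We claim that there are perturbations $\zeta_k$ in $\Omega'$, tending weakly-$*$ to zero, such that $z+\zeta_k$ takes values in $\Ucal$ and
\begin{equation}\label{loc}
\limsup_{k\to\infty}\int_{\Omega'}d(z+\zeta_k)\le\int_{\Omega'}\delta(z).
\end{equation}
At each Lebesgue point $X$ of $\delta\circ z$, choose a perturbation realizing $\delta(z(X))$ up to $1/k$, and rescale it to cubes centered at $X$. On all sufficiently small cubes, the perturbed field takes values in $\Ucal$, and the mean of $d$ exceeds the mean of $\delta\circ z$ by at most $2/k$. By Vitali's theorem, finitely many disjoint such cubes, of side less than $1/k$, cover $\Omega'$ up to measure $1/k$. Let $\zeta_k$ be the sum of the corresponding perturbations. It is uniformly bounded and has mean zero on each cube, which proves the claim.

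\smallskip
{\sl Step 2: The function $\delta$ vanishes.}
Let $[z',y]\subset\Ucal$ be a segment with $y-z'=(\pi,A,G)\in\Lambda$, and let $z=(1-\lambda)z'+\lambda y$ with $0<\lambda<1$. For every test function $\varphi$ in the unit cube, the field
$$
\mathcal L\varphi:=\Big(\nabla\varphi,\ \frac{A\otimes\pi-\pi\otimes A}{|\pi|^2}\nabla\varphi,\ \frac{G\otimes\pi-\pi\otimes G}{|\pi|^2}\nabla\varphi\Big)
$$
is a perturbation, because the two matrices are skew-symmetric. Take
$$
\varphi(X)=k^{-1}\chi(X)\,g(k\,\pi\cdot X),
$$
where $0\le\chi\le1$ is a cut-off function and $g$ is smooth and periodic with $-\lambda\le g'\le1-\lambda$. Since $\pi\cdot A=\pi\cdot G=0$, we have $\mathcal L\varphi=\chi g'\,(y-z')+O(1/k)$. Thus $z+\mathcal L\varphi$ takes values in $\Ucal$ for large $k$.

We can arrange that $\chi=1$ on most of the cube, and that $g'$ equals $-\lambda$ and $1-\lambda$ on fractions of the period arbitrarily close to $1-\lambda$ and $\lambda$. Step 1, applied to $z+\mathcal L\varphi$, and upper semicontinuity then give
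$$
\delta(z)\le(1-\lambda)\delta(z')+\lambda\delta(y).
$$

Suppose now that $z\to z'\in\Ucal$ by means of $p$ and $\lambda$. Every point $y$ of the open segment between $z'$ and $K(p)$ satisfies $y\to z'$, and so lies in $\Ucal$. Letting $y$ tend to $K(p)$ and using $\delta\le d$, we find $\delta(z)\le(1-\lambda)\delta(z')$. By Proposition~\ref{P-rec}, $\sup_\Wcal\delta\le\nu\sup_\Wcal\delta$. Hence $\delta=0$ on $\Wcal$, and then on $\Ucal$.

\smallskip
{\sl Step 3: Baire category.}
Let $\mathcal X_0$ be the set of perturbations $\zeta$ in $\Omega$ such that $z_0+\zeta$ takes values in $\Ucal$. Its weak-$*$ closure $\mathcal X$ in $L^\infty(\R^N)$ is compact and metrizable, and its elements satisfy the linear conditions in the statement. The identity map $\mathcal X\to L^2(\R^N,\exp(-|X|)\,dX)$ is the pointwise limit of mollifications, which are continuous maps. Its points of continuity are therefore dense in $\mathcal X$.

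Let $\zeta$ be such a point. By Steps 1 and 2, it is the weak-$*$ limit of fields $\zeta_k\in\mathcal X_0$ with
$$
\int_{\Omega\cap\{|X|<k\}}d(z_0+\zeta_k)\le\frac1k .
$$
The convergence is then strong, so $d(z_0+\zeta)=0$ almost everywhere in $\Omega$. Finally, these fields $\zeta$ accumulate at $0\in\mathcal X$, which is not one of them. Hence there are infinitely many.
\end{proof}

\section{Non-uniqueness results}\label{S-non}

We say that a state $U$ is \emph{unstable} if, for some corner and some set $\Wcal$ as in Proposition~\ref{P-rec}, there is a point $Y\in\Wcal$ with state $U$ and with energy less than $E(U)$. Such a point does not belong to the closed set $K(\R^N)$.

\begin{proposition}\label{P-unst}
Every state violating \eqref{W} is unstable, up to a rotation of $\R^n$ and the reflection $u\mapsto-u$.
\end{proposition}

\begin{proof}
These transformations preserve \eqref{flow}. We may thus assume that the state is $(\sigma',b')$ with $\sigma'>0$ and with $b'>0$ planar. For $\sigma>0$, let $\ell(\sigma)>0$ be the unique slope at which $c=n/2$. By assumption $\ell(\sigma')<b'$.

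The function $f_r(a,1/\eps)$ extends smoothly to $\eps=0$, with value $n/2$. For $\sigma_1$ near $\sigma'$ and small $\eps\ge0$, the equation
$$
e(\sigma_1)\,\frac{r_1}{w(r_1)}=f_r\big(\sigma_1w(r_1),1/\eps\big)
$$
therefore has a smooth solution $r_1(\sigma_1,\eps)$ with $r_1(\sigma_1,0)=\ell(\sigma_1)$. For $\eps>0$ we obtain a corner, with $a_0=\sigma_1w(r_1)$ and $r_2=1/\eps$. The point $Z_s$ has slope $b'$ when
$$
s=\frac{\eps\,(b'-r_1)}{1-\eps r_1}\in(0,1).
$$
For this $s$, the velocity $\sigma_s$ is a smooth function of $(\sigma_1,\eps)$ which equals $\sigma_1$ at $\eps=0$. Hence we can choose $\sigma_1=\sigma_1(\eps)$ so that $\sigma_s=\sigma'$ and $\del\sigma_s/\del\sigma_1\ne0$. As $\eps\to0$, the energy of $Z_s$ tends to
$$
E\big(\sigma',\ell(\sigma')\big)+\frac n2\big(b'-\ell(\sigma')\big)<E(\sigma',b').
$$
The inequality holds because $E(\sigma',\cdot)$ is strictly convex, with derivative $n/2$ at $\ell(\sigma')$.

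Fix a small $\eps>0$, and apply Proposition~\ref{P-rec} to this corner with $s_0=s$. By varying $\sigma_1$ and $s$ and rotating the corner, we see that the state of $Z(\omega,s)$ is a submersion at $(\omega_0,s_0)$. For small $\eta>0$, the state of $Z^\eta$ therefore takes the value $(\sigma',b')$ at a point close to $(\omega_0,s_0)$. The corresponding point $Y\in\Wcal$ has energy less than $E(\sigma',b')$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T-main}]
It remains to prove the last assertion, which implies $3\Rightarrow1$. By Proposition~\ref{P-unst} we may assume that the state of $\bar u$ at $(t_0,x_0)$ is unstable. Thus there is $Y\in\Wcal$ such that
$$
Y-K(\nabla\bar u(t_0,x_0))=\big((\hat a,0),\ (0,\hat A),\ (-\hat E,\hat G)\big),
$$
with $\hat a\in\R$, $\hat A,\hat G\in\R^n$ and $\hat E>0$. Let $g=\max(t-t_0-|x-x_0|^2,0)$ and set
$$
z_0:=K(\nabla\bar u)+\big(\hat a\nabla g,\ (-\hat A\cdot Dg,\ \hat A\,g_t),\ (-\hat E\,g_t-\hat G\cdot Dg,\ \hat G\,g_t)\big).
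$$
The added field vanishes for $t<t_0+|x-x_0|^2$. In the sense of distributions on $\R^N$, its second component is divergence-free and its third has divergence $-\hat E\,g_{tt}\le0$.

On $\Omega=\{t_0+|x-x_0|^2<t<T'\}$ we have $g_t=1$ and $|Dg|\le2\sqrt{T'-t_0}$. If $T'$ is close to $t_0$, then $z_0$ is continuous on $\Omega$ and uniformly close to $Y$, so Proposition~\ref{P-ci} applies. For each field $\zeta=(\nabla\varphi,A,G)$ that it provides, the function $u=\bar u+\hat a\,g+\varphi$ satisfies
$$
z_0+\zeta=K(\nabla u)\quad\text{a.e. in }(0,T')\times\R^n .
$$
Hence $u$ is an entropy solution with the data of $\bar u$, and $u=\bar u$ outside $\Omega$. The same identity shows that distinct fields $\zeta$ give distinct solutions.
\end{proof}

\begin{remark}
The criterion depends on the choice of the energy as the entropy. For $n=1$, let $\Gamma''(\sigma)=1/e$. The function $\Gamma(\sigma)+\frac12\,b\arctan b$ has the Hessian $\operatorname{diag}(1/e,1/w^4)$ and solves the entropy equation of \cite[Section 5]{LS}. It is thus a strictly convex entropy on the whole plane. If its inequality is imposed instead, the argument of \cite{D1,DiP} gives uniqueness of all classical solutions.
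\end{remark}

\section{Global existence and finite-time blow-up}\label{S-global}

\subsection*{Global solutions in all dimensions}

\begin{theorem}[Global existence near an unstable state]\label{T-global}
Let $n\ge1$, and let the state $(\sigma',b')$ be unstable or violate \eqref{W}. There is $\eps>0$ such that all data with
$$
\|\sigma_0-\sigma'\|_{L^\infty}+\|Du_0-b'\|_{L^\infty}<\eps
$$
admit infinitely many Lipschitz continuous entropy solutions on $[0,\infty)$.
\end{theorem}

No bound on the variation of the data is required. The solutions constructed below lose energy at $t=0$, and $(\sigma,Du)$ takes its initial value in the weak sense only.

\begin{proof}
By Proposition~\ref{P-unst}, we may assume that some $\Wcal$ contains a point
$$
Y=\big((a_Y,b'),(\sigma',A_Y),(E_Y,G_Y)\big),\qquad E_Y<E(\sigma',b').
$$
Let $\chi$ be an even mollifier on $\R^n$. For $t>0$ set
$$
\begin{aligned}
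u^\flat&=a_Yt+\int u_0(x+ty)\chi(y)\,dy,\\
A^\flat&=\Big(\int\sigma_0(x+ty)\chi(y)\,dy,\ \ A_Y-\int y\,\sigma_0(x+ty)\chi(y)\,dy\Big),
\end{aligned}
$$
and $z_0=(\nabla u^\flat,A^\flat,(E_Y,G_Y))$. This field is smooth and $\nabla\cdot A^\flat=0$. As $t\to0$, the function $u^\flat$ tends to $u_0$, and the time component of $A^\flat$ tends to $\sigma_0$ in $L^1_{\rm loc}$.

Since $\int y\chi(y)\,dy=0$, we have $|z_0-Y|\le C\eps$. For small $\eps$, the field $z_0$ thus takes values in $\Wcal\setminus K(\R^N)$, and $E_Y<E(\sigma_0,Du_0)$. The last inequality is what the entropy condition requires at $t=0$. Proposition~\ref{P-ci} with $\Omega=\{t>0\}$ now gives infinitely many entropy solutions $u=u^\flat+\varphi$. They satisfy $\nabla u\in\overline O$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{T-slope}]
By \eqref{f} there is $a_0\in(0,V)$ with $r_*(a_0)<L$. Choose a corner with $r_2<L$, and take $O\subset\{|b|<L\}$. Since $p_2$ is a critical point of $H$, the energy of $Z_s$ minus $E(\sigma_s,b_s)$ equals
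$$
H_s-H(\sigma_s,b_s)=-(1-s)(H_2-H_1)+O\big((1-s)^2\big).
$$
This is negative for $s=s_0$ close to $1$. By Proposition~\ref{P-rec}, the point $Z_{s_0}$ lies in the closure of $\Wcal$. Hence there is an unstable state $(\sigma',b')$ so close to $(\sigma_2,r_2)$ that $|b'|<L$ and $|\sigma'|\,w(b')<V$. For the data of the affine solution with this state, the preceding proof gives infinitely many global solutions with $\nabla u\in\overline O$.
\end{proof}

\subsection*{An example of finite-time blow-up}

Theorem~\ref{T-main} applies up to vertical slopes. This allows us to show that the smallness assumption in the one-dimensional existence theorem of \cite{LS} cannot be dropped.

\begin{theorem}[Data without a global entropy solution]
For every $n\ge1$ there are smooth data, depending on $x^1$ only and with $(\sigma_0,Du_0)$ constant for large $|x^1|$, which admit no entropy solution on $[0,\infty)$.
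\end{theorem}

\begin{proof}
For smooth solutions depending on one space variable $x$, set $\theta=\arctan u_x$ and $\psi=\sqrt2\operatorname{arsinh}(\sigma/\sqrt n)$. The equations $\sigma_t=c_x$ and $b_t=a_x$ become
\begin{equation}\label{riem}
\del_t(\theta\pm\psi)=\big(\sigma\sin\theta\pm\sqrt e\cos\theta\big)\,\del_x(\theta\pm\psi).
\end{equation}
Prescribe at $t=0$ the velocity $\sigma=0$ and a smooth angle $\theta\in[0,\pi/4]$ which vanishes only at $x=0$ and equals $\pi/4$ for $|x|\ge1$. Let $v$ be the smooth solution with these data on a short \emph{backward} interval $[-T,0]$. Its state is constant for large $|x|$.

By \eqref{riem}, each of $\theta\pm\psi$ is non-negative and vanishes only on its own characteristic through the origin. The two characteristic speeds are strictly ordered at every point, so these curves do not meet again. Hence
$$
|\psi|\le\theta,\qquad\text{and}\qquad \theta>0\ \text{ for } t<0 .
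$$

For $0\le t<T$, let $\bar u(t,\cdot)$ be the inverse function of $v(t-T,\cdot)$. The equation of motion states that the derivative of $\sigma$ along normal trajectories is $e$ times the derivative of $\theta$ with respect to arc length. It is therefore preserved by the exchange of the two axes, which changes $(\sigma,\theta)$ into $(-\sigma,\pi/2-\theta)$. Thus $\bar u$, viewed as a function of $(t,x^1)$, is a classical solution on $[0,T)$. Its slope $\cot\theta$ is unbounded as $t\to T$. Moreover,
$$
\frac2n\,|\bar c|=\cosh^2\!\big(\psi/\sqrt2\big)\cos\theta\le\exp\Big(\frac{\psi^2-\theta^2}2\Big)\le1 ,
$$
so $\bar u$ satisfies \eqref{W}. By Theorem~\ref{T-main}, a global entropy solution with the same data would coincide with $\bar u$ on $[0,T)$. It could not be Lipschitz continuous on $[0,T]\times\R^n$.
\end{proof}

\end{document}
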